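\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\HH}{\mathfrak H}
\newcommand{\cee}{\mathcal E}
\newcommand{\cff}{\mathcal F}
\newcommand{\caa}{\mathcal A}
\newcommand{\cll}{\mathcal L}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title[Moment asymptotics for the parabolic Anderson model]{A short proof of the moment asymptotics for the parabolic Anderson model with spatially correlated noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang, L\^e and Nualart determined the exponential growth rate of the moments of the parabolic Anderson model, for general initial data and a Gaussian noise which is white in time and correlated, possibly rough, in space. We give a short proof of their theorem which uses no large deviations. It rests on three elementary inequalities for a Feynman-Kac kernel, all uniform in a frequency cutoff. The argument yields bounds at finite times, with no loss in the exponent. The Lyapunov exponents and the estimates for the exponential growth indices follow in a few lines.
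\end{abstract}
\maketitle

\section{Introduction}

This note concerns the moments of the solution to
\begin{equation}\label{SHE}
\frac{\partial u}{\partial t}=\frac12\Delta u+u\dot W,\qquad u(0,\cdot)=u_0,
\end{equation}
on $\RR_+\times\RR^\ell$, $\ell\ge1$. Here $W$ is a real centered Gaussian noise with
\begin{equation}\label{cov}
\EE[W(\phi)W(\psi)]=\int_0^\infty\!\!\int_{\RR^\ell}\cff\phi(s,\xi)\overline{\cff\psi(s,\xi)}\,m(d\xi)\,ds,
\qquad m=(2\pi)^{-\ell}\mu,
\end{equation}
where $\mu$ is a symmetric tempered positive measure and $\cff\phi(s,\xi)=\int e^{-i\xi\cdot x}\phi(s,x)dx$. The spatial covariance is the distribution $\gamma=\cff^{-1}\mu$. We work under either of the two hypotheses of Huang, L\^e and Nualart \cite{HLN}.

\medskip\noindent
(H.1) $\ell=1$ and $\mu(d\xi)=f(\xi)d\xi$, where $f:\RR\to[0,\infty)$ satisfies, for some $\kappa>0$,
\[
f(\xi+\eta)\le\kappa\big(f(\xi)+f(\eta)\big)\quad\text{for all }\xi,\eta,
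\qquad\text{and}\qquad \int_\RR\frac{f^2(\xi)}{1+\xi^2}\,d\xi<\infty.
\]

\noindent
(H.2) $\gamma$ is a nonnegative locally integrable function (or $\ell=1$ and $\gamma=\delta_0$), and Dalang's condition $\int_{\RR^\ell}(1+|\xi|^2)^{-1}\mu(d\xi)<\infty$ holds.

\medskip
The first covers fractional noise with Hurst index in $(\frac14,\frac12]$, for which $\gamma$ need not be a measure. The second covers the Riesz kernels $|x|^{-\eta}$, $0<\eta<2\wedge\ell$. With $p_t$ the heat kernel of $\frac12\Delta$, the initial condition is a measurable function such that
\begin{equation}\label{u0}
u_0\ge0,\qquad 0<(p_t*u_0)(x)<\infty\quad\text{for all }t>0,\ x\in\RR^\ell.
\end{equation}

Fix an integer $n\ge2$, put $d=n\ell$, and write points of $\RR^d$ as $x=(x^1,\dots,x^n)$ with $x^j\in\RR^\ell$. For $j<k$ let $e_{jk}(\xi)\in\RR^d$ have $j$th component $-\xi$, $k$th component $\xi$, and all others zero. Let $\caa$ be the set of $h:\RR^d\to\mathbb C$ with $h(-\zeta)=\overline{h(\zeta)}$, $\|h\|_{L^2}=1$ and $\int|\zeta|^2|h|^2d\zeta<\infty$. The growth rate of the $n$th moment is
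\begin{equation}\label{defE}
\cee_n(\gamma)=\sup_{h\in\caa}\Big\{\sum_{j<k}\int_{\RR^\ell}(h*h)(e_{jk}(\xi))\,m(d\xi)-\frac12\int_{\RR^d}|\zeta|^2|h(\zeta)|^2d\zeta\Big\}.
\end{equation}
This is the variational formula, written in Fourier variables, for the top of the spectrum of $\frac12\Delta+\sum_{j<k}\gamma(x^j-x^k)$. Lemma \ref{lem:var} shows that the integrals converge absolutely and that $0\le\cee_n(\gamma)<\infty$. Finally, for $M>0$ set
\[
A_M=\{y\in\RR^d:\ |y^j-y^k|\le M\text{ for all }j<k\}.
\]

\begin{theorem}\label{thm:main}
Assume {\rm(H.1)} or {\rm(H.2)}, and \eqref{u0}. Then \eqref{SHE} has a unique mild solution $u$. There are constants $c,C>0$, depending only on $n$ and $\mu$, such that for all $t\ge5$ and $x\in\RR^d$,
\begin{equation}\label{up}
\EE\prod_{j=1}^nu(t,x^j)\le C\,t^{n\ell/2}e^{t\cee_n(\gamma)}\prod_{j=1}^n(p_t*u_0)(x^j),
\end{equation}
and for all $t\ge5$, $M,M'>0$ and $x\in A_{M'}$,
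\begin{equation}\label{low}
\EE\prod_{j=1}^nu(t,x^j)\ge c\,e^{-n(M+M')^2}e^{t\cee_n(\gamma)}\int_{A_M}\prod_{j=1}^np_t(y^j)u_0(x^j+y^j)\,dy.
\end{equation}
In particular, disregarding points at which a denominator vanishes,
\begin{align}
\limsup_{t\to\infty}\frac1t\log\sup_{x\in\RR^d}\frac{\EE\prod_{j}u(t,x^j)}{\prod_{j}(p_t*u_0)(x^j)}&\le\cee_n(\gamma),\label{upas}\\
\liminf_{t\to\infty}\frac1t\log\inf_{x\in A_{M'}}\frac{\EE\prod_{j}u(t,x^j)}{\int_{A_M}\prod_{j}p_t(y^j)u_0(x^j+y^j)dy}&\ge\cee_n(\gamma).\label{lowas}
\end{align}
\end{theorem}

The pair \eqref{upas}--\eqref{lowas} is the main result of \cite{HLN} (Theorem 1.1 there), under the same hypotheses. Theorems 1.2 and 1.3 of that paper, which we now state, are quick consequences of \eqref{up} and \eqref{low}.

\begin{theorem}\label{thm:flat}
Assume {\rm(H.1)} or {\rm(H.2)}. If $u_0\equiv1$, then $\frac1t\log\EE\prod_{j=1}^nu(t,x^j)\to\cee_n(\gamma)$ as $t\to\infty$, for every $x\in\RR^d$.
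\end{theorem}

The position of the farthest high peaks is measured by the growth indices of Conus and Khoshnevisan \cite{CK}. With $S(t,\alpha)=\frac1t\log\sup_{|x|\ge\alpha t}\EE\,u^n(t,x)$ and $\sup\emptyset=0$, these are
\[
\lambda_*(n)=\sup\{\alpha>0:\liminf_{t\to\infty}S(t,\alpha)>0\},\qquad
\lambda^*(n)=\inf\{\alpha>0:\limsup_{t\to\infty}S(t,\alpha)<0\}.
\]

\begin{theorem}\label{thm:speed}
Assume {\rm(H.1)} or {\rm(H.2)}, and \eqref{u0}. For $\beta>0$ put $V(\beta)=\frac\beta2+\frac{\cee_n(\gamma)}{n\beta}$.
\begin{enumerate}
\item[(i)] If $\int e^{\beta|y|}u_0(y)dy<\infty$, then $\lambda^*(n)\le V(\beta)$.
\item[(ii)] $\lambda_*(n)\ge\sqrt{2\cee_n(\gamma)/n}$.
\item[(iii)] If $\inf_y e^{\beta|y|}u_0(y)>0$ and $\beta<\sqrt{2\cee_n(\gamma)/n}$, then $\lambda_*(n)\ge V(\beta)$.
\end{enumerate}
\end{theorem}

The proof of \eqref{upas}--\eqref{lowas} in \cite{HLN} starts from large deviation asymptotics for Brownian bridges in a bounded potential. The rough part of $\gamma$ is split off by H\"older's inequality and controlled by subadditivity, and uniformity on the strip comes from a covering argument. Limits in the mesh, the regularization and the H\"older exponent are then taken in turn.

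None of these steps is needed here. Cut the noise off at frequency $N$. Let $R_t(x,y)$ be the resulting $n$-particle Feynman-Kac kernel divided by the heat kernel, let $\rho(t)=R_t(0,0)$, and let $E_N$ be the top of the spectrum. We show that, with constants independent of $N$,
\begin{gather*}
\rho(t)^{-1}\le R_t(x,y)\le\rho(t),\qquad
e^{tE_N}\le\rho(t)\le Ct^{d/2}e^{tE_N},\\
R_t(x,y)\ge c\,e^{-(|x|^2+|y|^2)/2}\rho(t-2).
\end{gather*}
Because the first inequality bounds an operator norm, it gives $\rho(t)\ge e^{tE_N}$ without any test function. Because it is two-sided, it also gives the last inequality, which is of Harnack type. The cutoff is removed once, at the end. The hypotheses (H.1) and (H.2) serve only to bound $\rho(t)$ uniformly in $N$ at a fixed time.

Several ingredients are borrowed, although we prove them again. From \cite{HLN} come the representation by bridges, the bound $R_t\le\rho(t)$ (Lemma 4.1 there), the passage from $h$ to $|h|$ in \eqref{defE}, and the scheme of the fixed time estimate. In the latter, a single weight function replaces the expansions used in \cite{HHNT,HHLNT,HLN}. Computing moments through Wick exponentials of a regularized noise goes back to \cite{BC,HN}. For space-time white noise, the exponent is identified with an $n$-body ground state energy in \cite{Chen}.

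The use of the spectral theorem for heat kernels at large times follows Simon \cite{Simon93}. Keller, Lenz, Vogt and Wojciechowski \cite{KLVW} combine it with positivity to find the pointwise exponential rate of the kernel of one fixed self-adjoint semigroup; here we need uniformity in the cutoff and in the endpoints. Comparisons after a fixed time shift also appear in the recent work \cite{BCCK}, which builds on \cite{BCL}. It proves that Lyapunov exponents of all real orders $p\ge1$ exist on metric measure spaces, for bounded data and white or Riesz covariances, and finds their order of magnitude for $p\ge2$.

Section \ref{sec:prelim} lists the standard facts that we take for granted. The solution is constructed in Section \ref{sec:FK}, and the kernel is estimated in Section \ref{sec:kernel}. Theorems \ref{thm:main} and \ref{thm:flat} are proved in Section \ref{sec:proof}, and Theorem \ref{thm:speed} in Section \ref{sec:speed}. The fixed time estimate is in the appendix.

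\section{Preliminaries}\label{sec:prelim}

\subsection{Wiener chaos}
We identify a test function with its spatial Fourier transform. By \eqref{cov}, $W$ then extends to an isonormal process on the real Hilbert space
\[
\HH=\{\phi\in L^2(\RR_+\times\RR^\ell,ds\,m(d\xi)):\ \phi(s,-\xi)=\overline{\phi(s,\xi)}\}.
\]
The multiple integrals $I_q$ of different orders are orthogonal, and $\EE I_q(\psi)^2=q!\|\psi\|^2$ for symmetric $\psi\in\HH^{\otimes q}$. The Wick exponential $\mathrm X(\phi)=\exp(W(\phi)-\frac12\|\phi\|^2)$ satisfies
\begin{equation}\label{wick}
\mathrm X(\phi)=\sum_{q\ge0}\frac{I_q(\phi^{\otimes q})}{q!},\qquad
\EE\prod_{j=1}^n\mathrm X(\phi_j)=\exp\sum_{j<k}\langle\phi_j,\phi_k\rangle;
\end{equation}
see \cite[Chapter 1]{Nua}.

A mild solution of \eqref{SHE} is a predictable field for which
\[
u(t,x)=(p_t*u_0)(x)+\int_0^t\!\!\int_{\RR^\ell}p_{t-s}(x-y)u(s,y)\,W(ds,dy),
\]
the integrand being in $L^2(\Omega;\HH)$. The It\^o integral raises the order of a chaos by one, so this equation is a recursion for the chaos kernels of $u(t,x)$. Its solution is $\psi_0=(p_t*u_0)(x)$ and, for $0<s_1<\dots<s_q<t$ and before taking Fourier transforms,
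\begin{equation}\label{psi}
\psi_q(s,z)=\frac1{q!}\,p_{t-s_q}(x-z_q)\cdots p_{s_2-s_1}(z_2-z_1)\,(p_{s_1}*u_0)(z_1),
\end{equation}
extended by symmetry. This gives the usual criterion \cite{HN,HHNT,HHLNT}: \emph{if $\sum_q q!\|\psi_q\|^2<\infty$ for all $t>0$ and $x\in\RR^\ell$, then $u(t,x)=\sum_qI_q(\psi_q)$ is the unique mild solution.} The convergence is proved in Proposition \ref{prop:FK}.

\subsection{Brownian bridges and Schr\"odinger semigroups}
For $N\ge1$ define the bounded continuous real functions
\[
\gamma_N(z)=\int_{|\xi|\le N}e^{i\xi\cdot z}m(d\xi),\qquad
\Gamma_N(x)=\sum_{j<k}\gamma_N(x^j-x^k)=\int_{\RR^d}e^{-i\zeta\cdot x}\sigma_N(d\zeta).
\]
Here $\sigma_N$ is the sum over $j<k$ of the images of $\one_{\{|\xi|\le N\}}m$ under $e_{jk}$. It is a finite positive measure. It increases with $N$ to the measure $\sigma$ defined in the same way without the cutoff.

We also write $p_t$ for the heat kernel on $\RR^d$. Let $b=(b^1,\dots,b^n)$ be a Brownian bridge in $\RR^d$ from $0$ to $0$ on $[0,t]$, and set
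\begin{gather*}
R^N_t(x,y)=\EE\exp\int_0^t\Gamma_N\Big(b_s+x+\frac st(y-x)\Big)ds,\\
K^N_t(x,y)=p_t(x-y)R^N_t(x,y),\qquad \rho_N(t)=R^N_t(0,0).
\end{gather*}
We use the Feynman-Kac formula for a bounded continuous potential \cite{Simon82}. The function $K_t^N$ is symmetric and satisfies $K^N_{t+s}(x,y)=\int K^N_t(x,z)K^N_s(z,y)dz$ for all $x,y$. It is the kernel of $e^{t\cll_N}$, where $\cll_N=\frac12\Delta+\Gamma_N$ is self-adjoint on $L^2(\RR^d)$. By the spectral theorem,
\begin{equation}\label{norm}
\|e^{t\cll_N}\|=e^{tE_N},\qquad
E_N=\sup\Big\{\int\Gamma_Ng^2-\frac12\int|\nabla g|^2:\ g\in H^1(\RR^d;\RR),\ \|g\|_{L^2}=1\Big\}.
\end{equation}

\section{Existence of the solution and a formula for its moments}\label{sec:FK}

\begin{lemma}\label{lem:pos}
For all $t>0$ and $x,y\in\RR^d$, we have $\rho_N(t)^{-1}\le R^N_t(x,y)\le\rho_N(t)$.
\end{lemma}

\begin{proof}
For a deterministic continuous path $a$ in $\RR^d$, let $Y_a=\int_0^t\Gamma_N(b_s+a_s)ds$. This random variable is bounded, and
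\[
\EE Y_a^q=\int_{[0,t]^q}\int e^{-i\sum_r\zeta_r\cdot a_{s_r}}\;\EE\big[e^{-i\sum_r\zeta_r\cdot b_{s_r}}\big]\,\sigma_N^{\otimes q}(d\zeta)\,ds.
\]
The characteristic function of a centered Gaussian vector is positive, so $|\EE Y_a^q|\le\EE Y_0^q$. Summing the exponential series gives $\EE e^{\pm Y_a}\le\EE e^{Y_0}=\rho_N(t)$. The plus sign gives the upper bound. The minus sign gives the lower bound, since $1\le\EE e^{Y_a}\,\EE e^{-Y_a}$ by the Cauchy-Schwarz inequality.
\end{proof}

Lemma \ref{lem:fixed} in the appendix, whose proof is independent of the other sections, states that
\begin{equation}\label{fixed}
\sup_{N\ge1}\rho_N(t)<\infty\qquad\text{for every }t>0\text{ and every }n\ge2.
\end{equation}

\begin{proposition}\label{prop:FK}
Equation \eqref{SHE} has a unique mild solution. It is nonnegative, and
\begin{equation}\label{FK}
\EE\prod_{j=1}^nu(t,x^j)=\lim_{N\to\infty}\int_{\RR^d}R^N_t(x,z)\prod_{j=1}^np_t(z^j-x^j)u_0(z^j)\,dz.
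\end{equation}
\end{proposition}

\begin{proof}
Fix $t>0$. For $x,z\in\RR^\ell$ let $P_{z,x}$ be the law of the Brownian bridge from $z$ to $x$ on $[0,t]$, and let $\Pi_x=\int P_{z,x}\,p_t(x-z)u_0(z)dz$. This is a finite measure on paths $\omega$. By \eqref{psi}, the density of $(\omega_{s_1},\dots,\omega_{s_q})$ under $\Pi_x$ is $q!\psi_q(s,\cdot)$. In Fourier variables, therefore,
\[
\psi_q(s,\xi)=\frac1{q!}\int\prod_{r=1}^qe^{-i\xi_r\cdot\omega_{s_r}}\,\Pi_x(d\omega),\qquad s\in[0,t]^q.
\]
Put $\phi_\omega(s,\xi)=\one_{\{s\le t,\,|\xi|\le N\}}e^{-i\xi\cdot\omega_s}$, so that $\langle\phi_\omega,\phi_{\omega'}\rangle=\int_0^t\gamma_N(\omega_s-\omega'_s)ds$. The map $\omega\mapsto\phi_\omega\in\HH$ is continuous and has constant norm. Hence the following integral converges in every $L^p(\Omega)$, $p<\infty$, and the first identity in \eqref{wick} gives its expansion:
\[
u_N(t,x):=\int\mathrm X(\phi_\omega)\,\Pi_x(d\omega)=\sum_{q\ge0}I_q\big(\psi_q\one_{\{|\xi_1|,\dots,|\xi_q|\le N\}}\big).
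\]
By the second identity in \eqref{wick} and the symmetry of $R_t^N$, the integral in \eqref{FK} equals $\EE\prod_ju_N(t,x^j)$.

Lemma \ref{lem:pos} and \eqref{fixed}, applied for every $n$, now show that the nonnegative variables $u_N(t,x)$ are bounded in every $L^p(\Omega)$, uniformly in $N$. For $p=2$, monotone convergence gives $\sum_qq!\|\psi_q\|^2<\infty$. Thus the solution exists and is unique, and $u_N(t,x)\to u(t,x)$ in $L^2(\Omega)$. By interpolation the convergence holds in every $L^p(\Omega)$, which proves \eqref{FK}.
\end{proof}

\section{Kernel estimates uniform in the cutoff}\label{sec:kernel}

Let $\Lambda=\sup_N\max\{\rho_N(1),\rho_N(2)\}$, which is finite by \eqref{fixed}.

\begin{proposition}\label{prop:key}
For all $N\ge1$, $t\ge5$ and $x,y\in\RR^d$,
\begin{equation}\label{key}
2^{-d}\Lambda^{-4}e^{-(|x|^2+|y|^2)/2}\,e^{(t-2)E_N}\le R^N_t(x,y)\le\Lambda\,(t/2)^{d/2}\,e^{(t-2)E_N}.
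\end{equation}
Moreover $0\le E_N\le\log\Lambda$.
\end{proposition}

\begin{proof}
We drop $N$ from $K$, $R$ and $\rho$, and put $v=K_1(0,\cdot)$.

\emph{Step 1.} By Lemma \ref{lem:pos}, $0\le K_s(x,y)\le\rho(s)p_s(x-y)$. The heat semigroup is a contraction on $L^2$, so \eqref{norm} gives
\begin{equation}\label{step1}
e^{sE_N}\le\rho(s)\qquad\text{for all }s>0.
\end{equation}
In particular $E_N\le\log\Lambda$.

\emph{Step 2.} Since $\|v\|_{L^2}^2=K_2(0,0)$,
\[
p_t(0)\rho(t)=K_t(0,0)=\langle v,e^{(t-2)\cll_N}v\rangle\le e^{(t-2)E_N}p_2(0)\rho(2).
\]
As $R_t\le\rho(t)$, this is the upper bound in \eqref{key}. Lemma \ref{lem:pos} also implies $\rho(t)\ge1$, so letting $t\to\infty$ shows that $E_N\ge0$.

\emph{Step 3.} From $|x-z|^2\le2|x|^2+2|z|^2$ we get $p_2(x-z)\ge2^{-d/2}e^{-|x|^2/2}p_1(z)$. The two halves of Lemma \ref{lem:pos} then give
\[
K_2(x,z)\ge\Lambda^{-1}p_2(x-z)\ge2^{-d/2}\Lambda^{-2}e^{-|x|^2/2}\,v(z).
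\]
Using this at both ends of the time interval, we obtain
\begin{align*}
K_t(x,y)&=\iint K_2(x,z)K_{t-4}(z,z')K_2(y,z')\,dz\,dz'\\
&\ge2^{-d}\Lambda^{-4}e^{-(|x|^2+|y|^2)/2}K_{t-2}(0,0).
\end{align*}
Finally, $K_{t-2}(0,0)=p_{t-2}(0)\rho(t-2)\ge p_t(x-y)\,e^{(t-2)E_N}$ by \eqref{step1}.
\end{proof}

\begin{lemma}\label{lem:var}
The integrals in \eqref{defE} converge absolutely, and $E_N\uparrow\cee_n(\gamma)\in[0,\log\Lambda]$ as $N\to\infty$.
\end{lemma}

\begin{proof}
For $h\in\caa$ let
\[
Q_N(h)=\int h*h\,d\sigma_N-\frac12\int|\zeta|^2|h|^2d\zeta,
\]
and define $Q$ in the same way with $\sigma$, so that \eqref{defE} reads $\cee_n(\gamma)=\sup_\caa Q$. The substitution $h=(2\pi)^{-d/2}\cff g$ maps the functions in \eqref{norm} onto $\caa$, and $\cff(g^2)=h*h$. Hence $E_N=\sup_\caa Q_N$.

If $h\in\caa$, then $|h|\in\caa$ and $|h*h|\le|h|*|h|$. Thus $Q_N(h)\le Q_N(|h|)$, and by monotone convergence $Q_N(|h|)\uparrow Q(|h|)\le\log\Lambda$. It follows that $h*h\in L^1(\sigma)$, that $Q(h)\le Q(|h|)$, and that $E_N$ is nondecreasing. Exchanging two suprema,
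\[
\sup_NE_N=\sup_{h\in\caa}\sup_NQ_N(|h|)=\sup_{h\in\caa}Q(|h|)=\cee_n(\gamma).\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:flat}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Existence and uniqueness are in Proposition \ref{prop:FK}. Inserting the upper bound of \eqref{key} in \eqref{FK} and using Lemma \ref{lem:var} gives \eqref{up}.

For \eqref{low}, write $\bar x=x-(x^1,\dots,x^1)$. Replacing $(x,z)$ by $(\bar x,\bar z)$ shifts all $n$ components of the bridge by a common path, which leaves $\Gamma_N$ unchanged. So $R_t^N(x,z)=R_t^N(\bar x,\bar z)$. If $x\in A_{M'}$ and $z=x+y$ with $y\in A_M$, then $|\bar x|^2$ and $|\bar z|^2$ are at most $n(M+M')^2$, and \eqref{key} gives
\[
R^N_t(x,x+y)\ge2^{-d}\Lambda^{-4}e^{-n(M+M')^2}e^{(t-2)E_N}.
\]
The integrand in \eqref{FK} is nonnegative, so we may restrict the integral to $z\in x+A_M$. Letting $N\to\infty$ yields \eqref{low}. The statements \eqref{upas} and \eqref{lowas} follow by taking logarithms.
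\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flat}]
Choose $M'$ with $x\in A_{M'}$, and $M=2$. For $u_0\equiv1$, the product on the right of \eqref{up} equals $1$. The integral in \eqref{low} is at least $(\int_{|y|\le1}p_t(y)dy)^n$, which is of order $t^{-n\ell/2}$.
\end{proof}

\section{Speed of propagation of high peaks}\label{sec:speed}

\begin{proof}[Proof of Theorem \ref{thm:speed}]
(i) We have $-\frac{|x-y|^2}{2t}\le\frac{\beta^2t}2-\beta|x-y|\le\frac{\beta^2t}2-\beta|x|+\beta|y|$. Hence \eqref{up} gives
\[
\limsup_{t\to\infty}S(t,\alpha)\le\cee_n(\gamma)+\frac{n\beta^2}2-n\alpha\beta=n\beta\,(V(\beta)-\alpha),
\]
which is negative for $\alpha>V(\beta)$.

(ii) Apply \eqref{low} at $(x,\dots,x)$ with $M=2$ and $M'=1$. For every ball $D\subset\RR^\ell$ of radius $1$, the set $A_2$ contains $(D-x)^n$, so
\begin{equation}\label{ball}
\EE\,u^n(t,x)\ge c\,e^{-9n}e^{t\cee_n(\gamma)}\Big(\int_Dp_t(x-z)u_0(z)\,dz\Big)^n.
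\end{equation}
Take $x=\alpha t\,\mathbf e$, with $\mathbf e$ a unit vector, and a fixed $D$ with $\int_Du_0>0$. Then $\liminf_tS(t,\alpha)\ge\cee_n(\gamma)-n\alpha^2/2$, which is positive for $\alpha<\sqrt{2\cee_n(\gamma)/n}$.

(iii) The condition on $\beta$ means that $\beta<V(\beta)$. Let $\beta<\alpha<V(\beta)$, keep the same $x$, and center $D$ at $(\alpha-\beta)t\,\mathbf e$. On $D$ we have $|x-z|\le\beta t+1$ and $|z|\le(\alpha-\beta)t+1$. Therefore \eqref{ball} gives
\[
\liminf_{t\to\infty}S(t,\alpha)\ge\cee_n(\gamma)-n\Big(\frac{\beta^2}2+\beta(\alpha-\beta)\Big)=n\beta\,(V(\beta)-\alpha)>0.\qedhere
\]
\end{proof}

\section{Appendix}

\begin{lemma}\label{lem:fixed}
Under {\rm(H.1)} or {\rm(H.2)}, $\sup_N\rho_N(t)<\infty$ for all $t>0$ and $n\ge2$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Split the exponent in $\rho_N(t)$ according to the pair $j<k$ and the half of $[0,t]$. This gives $a=n(n-1)$ terms. By time reversal, each has the law of $\int_0^{t/2}\gamma_N(\sqrt2\,b^1_s)ds$. On $[0,t/2]$, the law of $b^1$ has density $p_{t/2}(B_{t/2})/p_t(0)\le2^{\ell/2}$ with respect to that of a Brownian motion $B$ in $\RR^\ell$. By H\"older's inequality,
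\[
\rho_N(t)\le2^{\ell/2}\,\EE\exp\Big(a\int_0^{t/2}\gamma_N(\sqrt2B_s)ds\Big)=2^{\ell/2}\sum_{q\ge0}a^qJ_q,
\]
where, with $s_0=0$,
\[
J_q=\int_{0<s_1<\dots<s_q<t/2}\int_{|\xi_1|,\dots,|\xi_q|\le N}\prod_{r=1}^qe^{-(s_r-s_{r-1})|\xi_r+\dots+\xi_q|^2}m^{\otimes q}(d\xi)\,ds.
\]
Let $\lambda>0$. Insert the factor $e^{\lambda t/2}\prod_re^{-\lambda(s_r-s_{r-1})}\ge1$, drop the cutoff, and integrate each time increment over $(0,\infty)$. We obtain
\[
J_q\le e^{\lambda t/2}(T^q1)(0),\qquad\text{where}\quad
Tw(\eta)=\int_{\RR^\ell}\frac{w(\eta+\xi)}{\lambda+|\eta+\xi|^2}\,m(d\xi).
\]
It suffices to find a finite function $w\ge1$ with $Tw\le\theta_\lambda w$, where $\theta_\lambda\to0$ as $\lambda\to\infty$. Indeed, then $(T^q1)(0)\le\theta_\lambda^qw(0)$, and the series is bounded uniformly in $N$ once $a\theta_\lambda<1$.

\emph{Step 2.} Under (H.2) take $w=1$. Since $\gamma\ge0$, for $s>0$ we have
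\[
\int e^{-s|\eta+\xi|^2}m(d\xi)=\int\cos(\eta\cdot x)\,p_{2s}(x)\,\gamma(dx)\le\int p_{2s}(x)\,\gamma(dx)=\int e^{-s|\xi|^2}m(d\xi).
\]
Integrating against $e^{-\lambda s}ds$ gives $T1\le\theta_\lambda:=\int(\lambda+|\xi|^2)^{-1}m(d\xi)$.

Under (H.1) take $w(\zeta)=1+f(\zeta)+f(-\zeta)$. Then $f(\zeta-\eta)\le\kappa\,w(\zeta)w(\eta)$, so
\[
Tw(\eta)=\frac1{2\pi}\int_\RR\frac{w(\zeta)f(\zeta-\eta)}{\lambda+\zeta^2}\,d\zeta\le\theta_\lambda w(\eta),\qquad
\theta_\lambda:=\frac\kappa{2\pi}\int_\RR\frac{w^2(\zeta)}{\lambda+\zeta^2}\,d\zeta.
\]
In both cases $\theta_1<\infty$ by hypothesis, and $\theta_\lambda\to0$ by dominated convergence.
\end{proof}

\end{document}
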